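\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\lev}{lev}
\newcommand{\E}{\mathbb{E}}

\title{Planar Graphs in Optimal Blowups of Eared Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An eared fan is a fan together with extra vertices of degree 2, each adjacent to both ends of an edge of the fan. We prove that every $n$-vertex planar graph is contained in an $O(\sqrt n)$-blowup of an eared fan. Adding ears thus removes the factor $\log^2n$ from the fan theorem of Distel, Dujmovi\'c, Joret, Micek, Morin and Wood. Eared fans have treewidth 2 and pathwidth at most 3, and the blowup size, the treewidth and the pathwidth are all optimal. The theorem extends to $K_{3,t}$-minor-free graphs, but not to every proper minor-closed class. For $K_h$-minor-free graphs with $h\ge6$, we show that $O(\sqrt n)$-blowups of graphs of treewidth 2 still suffice, and that the least possible pathwidth of such a graph is $\Theta(\log\log n)$.
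\end{abstract}

\section{Introduction}

We study how simple a graph $H$ can be if a small blowup of $H$ contains every $n$-vertex planar graph. The \emph{$b$-blowup} of $H$ is the strong product $H\boxtimes K_b$, and we call $H$ the \emph{host}. A graph is \emph{contained} in another if it is isomorphic to a subgraph of it.

An \emph{$H$-partition} of $G$ is a partition of $V(G)$ into possibly empty parts indexed by $V(H)$, such that the ends of each edge lie in the same part or in parts with adjacent indices. Its \emph{width} is the largest size of a part. So $G$ is contained in the $b$-blowup of $H$ exactly when $G$ has an $H$-partition of width at most $b$.

\subsection{Planar Graphs}

A \emph{fan} consists of a path and a \emph{center} adjacent to the whole path. Distel, Dujmovi\'c, Joret, Micek, Morin and Wood~\cite{fans} proved that an $O(\sqrt n\log^2n)$-blowup of a fan contains every $n$-vertex planar graph. An \emph{ear} on an edge is a new vertex whose neighbours are the two ends of that edge. An \emph{eared fan} is a fan with any number of ears on each of its edges. Our main result is that ears eliminate the logarithms.

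\begin{thm}\label{planar}
For every $n$ there is an eared fan with $O(\sqrt n)$ vertices whose $O(\sqrt n)$-blowup contains every $n$-vertex planar graph.
\end{thm}

Like fans, eared fans have treewidth at most 2. They have pathwidth at most 3: use bags consisting of the center, two consecutive path vertices and one ear. We prove Theorem~\ref{planar} in the following form, which also covers graphs on any fixed surface.

\begin{thm}\label{k3t}
For all $t$ and $n$ there is an eared fan with $O(\sqrt n)$ vertices whose $O_t(\sqrt n)$-blowup contains every $n$-vertex $K_{3,t}$-minor-free graph.
\end{thm}

\subsection{Optimality}

The $\sqrt n\times\sqrt n$ grid forces blowups of size $\Omega(\sqrt n)$ for every host of bounded treewidth. Hosts of treewidth 1 require size $\Omega(n^{2/3})$, by a construction of Linial, Matou\v sek, Sheffet and Tardos~\cite{lmst}; see \cite{fans}. The pathwidth in Theorem~\ref{planar} cannot be lowered either. In particular, the ears cannot be omitted.

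\begin{thm}\label{pw2}
For every $C\ge1$ and all sufficiently large $n$, some $n$-vertex planar graph has no $H$-partition of width at most $C\sqrt n$ with $\pw(H)\le2$.
\end{thm}

\subsection{Proper Minor-Closed Classes}

The fan theorem holds for every proper minor-closed class~\cite{fans}, so one might expect the same of Theorem~\ref{planar}. This is false. Treewidth 2 can still be achieved, but the pathwidth must then grow, and we determine its order. An \emph{apex-tree} is a tree plus a vertex adjacent to the whole tree. It has treewidth at most 2.

\begin{thm}\label{minor}
For all $h$ and $n\ge4$ there is an apex-tree whose $O_h(\sqrt n)$-blowup contains every $n$-vertex $K_h$-minor-free graph, and whose tree has depth $O(\log\log n)$. In particular, this host has pathwidth $O(\log\log n)$.
\end{thm}

\begin{thm}\label{apex}
There is $c>0$ such that, for every $C\ge1$ and all sufficiently large $n$, some $n$-vertex $K_6$-minor-free graph has the following property. If it has an $H$-partition of width at most $C\sqrt n$ with $\tw(H)\le2$, then $\pw(H)\ge cC^{-2}\log\log n$.
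\end{thm}

\subsection{Previous Results}

Table~\ref{table} lists the closest results. Distel et al.~\cite{ast-ext} obtained $O(\sqrt n)$-blowups with hosts of treewidth 2 for planar and $K_{3,t}$-minor-free graphs, and with hosts of treewidth 4 for $K_h$-minor-free graphs. They asked whether hosts of bounded pathwidth suffice. Theorem~\ref{k3t} answers this for $K_{3,t}$-minor-free graphs while keeping treewidth 2.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
class & host & blowup size & reference\\
\midrule
$K_{3,t}$-minor-free & $\tw\le2$ & $O(t\sqrt n)$ & \cite{ast-ext}\\
 & $\tw\le2$ and $\pw\le3$ & $O_t(\sqrt n)$ & Theorem~\ref{k3t}\\
\midrule
$K_5$-minor-free & $\tw\le2$ & $O(\sqrt n)$ & \cite{k5}\\
\midrule
$K_h$-minor-free & fan & $O_h(\sqrt n\log^2n)$ & \cite{fans}\\
 & treedepth $O(\log\log n)$ & $O_h(\sqrt n)$ & \cite{dw}\\
 & $\tw\le3$ & $O_h(\sqrt n)$ & \cite{distel}\\
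 & $\tw\le2$ and treedepth $O(\log\log n)$ & $O_h(\sqrt n)$ & Theorem~\ref{minor}\\
\bottomrule
\end{tabular}
\caption{Blowups containing the $n$-vertex graphs of a class.}\label{table}
\end{table}

For $K_h$-minor-free graphs, Distel~\cite{distel} lowered the treewidth to 3 using the Graph Minor Structure Theorem. A recent preprint~\cite{k5} reaches treewidth 2 for $h=5$, and its Question~6.2 asks whether this is possible for every $h$. Theorem~\ref{minor} shows that it is, together with the treedepth bound of Dvo\v r\'ak and Wood~\cite{dw}. We do not use the structure theorem.

We do not determine the optimal blowup size for fans themselves. We also leave open whether Theorem~\ref{planar} extends to $K_5$-minor-free graphs.

\section{Proof Techniques}

To prove Theorem~\ref{k3t}, we first represent the vertices by intervals, few of which are long (Sections~\ref{sec:weights} and~\ref{sec:sweeps}). The vertices with long intervals form the center part $X$. Evenly spaced points of the line then give about $n^{1/4}$ disjoint separators of $G-X$, and the regions between them can be broken into small components. The difficulty is that a component may be adjacent to $X$ and to two separators, which creates a $K_4$ in the host. Section~\ref{sec:k3t} avoids this by placing, between consecutive separators, an edge cut that can be separated from the neighbours of $X$ by $O(\sqrt n)$ vertices. The cut itself may be much larger.

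To prove Theorem~\ref{minor}, we recursively choose separators whose neighbourhoods grow slowly once a few vertices are deleted (Section~\ref{sec:minor}). Both lower bounds come from one construction (Section~\ref{sec:lower}).

A \emph{weighting} of $G$ is a function $c\colon V(G)\to\mathbb R_{\ge0}$. We write $c(S)=\sum_{v\in S}c(v)$ and $\|c\|^2=\sum_vc(v)^2$. A vertex set is \emph{connected} if it induces a non-empty connected subgraph, and $N(S)$ is the set of vertices outside $S$ with a neighbour in $S$. Except in Section~\ref{sec:lower}, implicit constants may depend on $h$ or $t$. We use freely that $K_h$-minor-free graphs have average degree $O(1)$~\cite{mader}, and that $K_{3,t}$-minor-free graphs are $K_{t+3}$-minor-free. We need three further results.

\begin{thm}[Filtser {\cite[Theorem~1]{filtser}}]\label{cover}
For every $h$ there are $\beta,q\ge1$ with the following property. For every $K_h$-minor-free graph $G$ with positive edge lengths and every $\Delta>0$, there is a family of vertex sets, called clusters, such that each cluster has diameter at most $\beta\Delta$, each vertex is in at most $q$ clusters, and each ball of radius $\Delta$ is contained in a cluster.
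\end{thm}

For each cluster $C$, put $\varphi_C(v)=\min\{1,\dist(v,V(G)\setminus C)/\Delta\}$. This function is $(1/\Delta)$-Lipschitz and vanishes outside $C$. Every vertex $v$ has a cluster $C$ with $\varphi_C(v)=1$.

\begin{thm}[Finner~\cite{finner}]\label{finner}
Let $(\theta_C)$ be finitely many independent random variables. Let $(Y_v)$ be finitely many non-negative random variables, where $Y_v$ is a function of $(\theta_C:C\in\mathcal C_v)$. If numbers $a_v\ge0$ satisfy $\sum_{v:\,C\in\mathcal C_v}a_v\le1$ for every $C$, then $\E\prod_vY_v^{a_v}\le\prod_v(\E Y_v)^{a_v}$.
\end{thm}

Given a vertex ordering, let $R_d(u)$ be the set of vertices joined to $u$ by a path with at most $d$ edges on which $u$ is least. This set induces a subgraph of radius at most $d$. Every path with at most $d$ edges lies in $R_d(u)$, where $u$ is its least vertex.

\begin{thm}[van den Heuvel et al.~\cite{wcol}]\label{wcol}
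For $h\ge4$ and $d\ge1$, every $K_h$-minor-free graph has an ordering for which each vertex is in $O(d^{h-1})$ of the sets $R_d(u)$.
\end{thm}

\section{Weightings with Small Balls}\label{sec:weights}

We start with a separator theorem with vertex costs. For planar graphs see Djidjev~\cite{djidjev}. The proof, in the appendix, adapts that of Alon, Seymour and Thomas~\cite{ast}.

\begin{lem}\label{cost}
Let $\mu$ and $c$ be weightings of a $K_h$-minor-free graph $G$, and let $k\ge1$. There is a set $S$ with $c(S)=O(\sqrt k\,\|c\|)$ such that every component of $G-S$ has $\mu$-weight at most $\mu(V(G))/k$.
\end{lem}

For a weighting $p$, let $A_p(v,r)$ be the set of vertices joined to $v$ by a path $P$ with $p(V(P))\le r$. If each edge $xy$ has length $p(x)+p(y)$, then
\begin{equation}\label{ball}
\dist(u,v)\le r\ \text{ and }\ p(v)\le r\quad\Longrightarrow\quad u\in A_p(v,r).
\end{equation}
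The next lemma is a version of the metric uniformization of Kelner, Lee, Price and Teng~\cite{klpt}; see also Lee~\cite{lee}.

\begin{lem}\label{onescale}
Let $\mu$ be a weighting of a $K_h$-minor-free graph $G$, and let $k\ge1$. There is a positive weighting $p$ with $\|p\|^2=O(k)$ such that $\mu(A_p(v,1/2))\le2\mu(V(G))/k$ for every vertex $v$.
\end{lem}

\begin{proof}
Call $S$ \emph{valid} if every component of $G-S$ has $\mu$-weight at most $\mu(V(G))/k$. Let $p$ be the point of least norm in the convex hull of the indicator vectors of the valid sets. Then $\|p\|^2\le p(S)$ for every valid $S$, so Lemma~\ref{cost} with $c=p$ gives $\|p\|=O(\sqrt k)$.

Take a random valid set $S$ with $\Pr(x\in S)=p(x)$ for all $x$. Each $u\in A_p(v,1/2)$ is joined to $v$ in $G-S$ with probability at least $1/2$. Taking expectations gives the bound on $\mu(A_p(v,1/2))$. Finally, add $|V(G)|^{-1/2}$ to every value of $p$.
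\end{proof}

We need one weighting that works at all scales and controls its own square.

\begin{lem}\label{allscales}
Every $n$-vertex $K_h$-minor-free graph has a weighting $\rho$ with $\|\rho\|\le1$ and $\rho\ge(2n)^{-1/2}$ such that $\nu=\rho^2$ satisfies $\nu(A_\rho(v,r))=O(r^{3/2})$ for all $v$ and all $r>0$.
\end{lem}

\begin{proof}
Choose $\gamma$ so that $\|p\|^2\le\gamma^2k$ in Lemma~\ref{onescale}. We define weightings $\sigma_0,\sigma_1,\dots$, each of total weight at most 1. Let $\sigma_0=1/n$. Given $\sigma_j$, obtain $p_{j,i}$ from Lemma~\ref{onescale} with $\mu=\sigma_j$ and $k=8^i$, and put
\[
\sigma_{j+1}=\gamma^{-2}\sum_{i\ge1}16^{-i}p_{j,i}^2 .
\]
Let $\nu=\sum_{j\ge0}2^{-j-1}\sigma_j$ and $\rho=\sqrt\nu$. The first two properties hold, and $p_{j,i}\le2\gamma\,2^{j/2}4^i\rho$.

Fix $v,r,j$ and put $x=4\gamma\,2^{j/2}r$. We claim that $\sigma_j(A_\rho(v,r))\le16x^{3/2}$. This is trivial if $x>1/4$. Otherwise take the largest $i\ge1$ with $4^ix\le1$. Then $A_\rho(v,r)\subseteq A_{p_{j,i}}(v,1/2)$, which has $\sigma_j$-weight at most $2\cdot8^{-i}\le16x^{3/2}$. Hence $\nu(A_\rho(v,r))=O(r^{3/2}\sum_j2^{-j/4})$.
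\end{proof}

\section{Representations by Short Intervals}\label{sec:sweeps}

A \emph{representation} of $G$ assigns a closed interval $I_v$ of length $|I_v|\ge1$ to each vertex $v$, so that adjacent vertices receive intersecting intervals.

\begin{lem}\label{sweep}
Every $n$-vertex $K_h$-minor-free graph has a representation inside $[0,\sqrt n]$ such that, for every interval $J$,
\[
\sum_{v:\,I_v\subseteq J}|I_v|^2=O(\sqrt n\,|J|).
\]
\end{lem}

The proof adds up random Lipschitz functions, one for each scale, in the spirit of Feige~\cite{feige} and Rao~\cite{rao}. The errors are summable because the exponent in Lemma~\ref{allscales} exceeds 1.

\begin{proof}
Take $\rho$ and $\nu$ from Lemma~\ref{allscales}, and give each edge $uv$ length $\rho(u)+\rho(v)$. Let $V_i=\{v:\rho(v)\le2^{-i}\}$. We construct functions $f_0=0,f_1,f_2,\dots$ from $V(G)$ to $[0,2]$, keeping
\[
M_i=2^i\sup_{|J|=2^{-i}}\nu\bigl(V_i\cap f_i^{-1}(J)\bigr)
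\]
bounded. Note that $M_0\le1$.

Given $f_i$, apply Theorem~\ref{cover} with $\Delta=2^{-3i/4}$. By \eqref{ball} there is $\omega=O(2^{-9i/8})$ such that $\nu(C\cap V_i)\le\omega$ for every cluster $C$. Choose independent uniform $\theta_C\in[0,1]$, and put
\[
g_i(v)=2\dist\Bigl(\sum_C\theta_C\varphi_C(v),\ \mathbb Z\Bigr),\qquad f_{i+1}=f_i+2^{-i}g_i.
\]
The function $g_i$ is $(4q/\Delta)$-Lipschitz. Each $g_i(v)$ is uniform on $[0,1]$, since some $\varphi_C(v)$ equals 1.

Fix an interval $J$ and let $W=\nu(V_i\cap f_{i+1}^{-1}(J))$. Then
\[
\E W=\int_J2^i\,\nu\bigl(V_i\cap f_i^{-1}([y-2^{-i},y])\bigr)\,dy\le M_i|J|.
\]
Let $\eta=(i+1)^{-2}$. For $v\in V_i$, let $a_v=\nu(v)/\omega$, and let $Y_v$ be $e^\eta$ if $f_{i+1}(v)\in J$ and 1 otherwise. The variable $Y_v$ depends only on those $\theta_C$ with $v\in C$. Theorem~\ref{finner} gives
\[
\E e^{\eta W/\omega}\le\exp\bigl((e^\eta-1)\E W/\omega\bigr)\le\exp\bigl(\eta(1+\eta)M_i|J|/\omega\bigr).
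\]
Consider the $N=O(2^i/\eta)$ intervals of length $(1+\eta)2^{-i-1}$ whose left ends are the multiples of $\eta2^{-i-1}$ in $[0,2]$. By Markov's inequality and a union bound, we can fix the $\theta_C$ so that all these intervals satisfy
\[
W\le(1+\eta)M_i|J|+\omega\ln(2N)/\eta .
\]
Every subinterval of $[0,2]$ of length at most $2^{-i-1}$ lies in one of them. Therefore
\[
M_{i+1}\le\bigl(1+(i+1)^{-2}\bigr)^2M_i+O\bigl((i+1)^32^{-i/8}\bigr),
\]
and $M:=\sup_iM_i=O(1)$.

Let $f=\lim f_i$. Then $0\le f-f_i\le2^{1-i}$. Since $\sum_i2^{-i/4}$ converges, $f$ is $\Lambda$-Lipschitz for a constant $\Lambda\ge3$. If $0<|J|\le1$, choosing $i$ with $2^{-i-1}<|J|\le2^{-i}$ gives
\begin{equation}\label{flat}
\nu\bigl(\{v:\rho(v)\le|J|,\ f(v)\in J\}\bigr)\le3M2^{-i}=O(|J|).
\end{equation}
For $|J|>1$ the bound $O(|J|)$ is trivial.

Let $I'_v=[f(v)-\Lambda\rho(v),f(v)+\Lambda\rho(v)]\cap[0,2]$. Adjacent vertices have intersecting intervals. Also
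\[
\max\{\rho(v),2/\sqrt n\}\le\min\{\Lambda\rho(v),2\}\le|I'_v|\le2\Lambda\rho(v).
\]
So \eqref{flat} gives $\sum_{I'_v\subseteq J}|I'_v|^2=O(|J|)$. Scaling by $\sqrt n/2$ completes the proof.
\end{proof}

\begin{obs}\label{count}
In Lemma~\ref{sweep}, for every $r>0$ and every interval $J$, the number of intervals $I_v$ of length at least $r$ that meet $J$ is $O(\sqrt n\,(|J|+r)/r^2)$.
\end{obs}

\begin{proof}
Those with length in $[2^ir,2^{i+1}r)$ lie in one interval of length $|J|+2^{i+2}r$. Apply Lemma~\ref{sweep} and sum over $i\ge0$.
\end{proof}

\section{$K_{3,t}$-Minor-Free Graphs: Proof of Theorem~\ref{k3t}}\label{sec:k3t}

In the first two subsections, $G$ is $K_{3,t}$-minor-free, $X\subseteq V(G)$, and $G'=G-X$. A set $Z\subseteq V(G')$ \emph{guards} a set $F\subseteq E(G')$ if $Z$ meets every path in $G'$ from $N(X)$ to an end of an edge of $F$. Paths with one vertex are included. A union of edge sets is guarded by the union of their guards.

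\subsection{Separating Connected Sets}

The following counting argument is standard.

\begin{lem}\label{triples}
If a $K_{3,t}$-minor-free bipartite graph has sides $A$ and $B$, and every vertex of $B$ has degree 3, then $|B|=O(|A|)$.
\end{lem}

\begin{proof}
Process the vertices of $B$ in turn. If the current vertex has two non-adjacent neighbours, turn it into an edge between them. This produces a minor on $A$, so it happens $O(|A|)$ times. The neighbourhood of every other vertex of $B$ is a triangle of this minor. The minor has bounded degeneracy and hence $O(|A|)$ triangles. Each triangle is the neighbourhood of fewer than $t$ vertices.
\end{proof}

For $A\subseteq V(G')$, let $\partial A$ be the set of vertices of $A$ with a neighbour in $G'-A$.

\begin{lem}\label{local}
Let $Q$ be a connected set in $G'$ with $\kappa$ neighbours in $X$, and let $r\ge1$. Let $A_1,\dots,A_j$, with $j\ge1$, be disjoint connected sets, each of which is a subset of $Q$ or a component of $G'-Q$ adjacent to $Q$. Put $Z_0=N_{G'}(Q)\cup\partial A_1\cup\dots\cup\partial A_j$. Then some $F\subseteq E(G')$ separates the sets $A_i$ from each other in $G'$, and is guarded by $Z_0$ together with $|Q|/r+O(r(j+\kappa))$ further vertices.
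\end{lem}

\begin{proof}
We may assume that $G'$ is connected. Contract each $A_i$ and each component of $G'-Q$. The remaining vertices lie in $Q$, and we call them \emph{ordinary}. The \emph{depth} of a vertex of the contracted graph is its distance to the nearest $A_i$. Choose $d\in\{1,\dots,\lceil r\rceil\}$ so that the set $Z_1$ of ordinary vertices of depth $d$ has size at most $|Q|/r$. Let $W$ be the set of ordinary vertices of depth less than $d$.

Next contract each component of the subgraph induced by the vertices of depth at least $d$. Every vertex is now within distance $d$ of some $A_i$. A breadth-first forest partitions the graph into $j$ \emph{classes}, where the $i$th class has radius at most $d$ around $A_i$. Let $F$ consist of the edges of $G'$ between different classes.

Suppose that an edge $uv$ of $G'$ was not contracted. If $u$ is not ordinary, then $u\in Z_0$. If $u$ is ordinary and has depth at least $d$, then $v$ has depth less than $d$, so $u\in Z_1$. Thus $u\in W\cup Z_0\cup Z_1$ in every case. It follows that a path which starts at an end of an edge of $F$ and avoids $Z_0\cup Z_1$ stays in $W$. By Menger's theorem, it suffices to show that any $m$ disjoint paths in $G[W]$ from $N(X)$ to ends of edges of $F$ satisfy $m=O(d(j+\kappa))$.

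Shorten the paths so that each contains only one such end. Each then lies in one class, and is adjacent to $X$ and to another class. Contract each path to a \emph{terminal}. In the $i$th class, take a breadth-first tree rooted at $A_i$, and keep only the root and the paths from it to the terminals. These trees have depth at most $d$, so together they have at least $m/d$ non-root leaves, all of which are terminals. Removing these leaves from a tree gives its \emph{core}, which is connected and adjacent to each of them.

Colour the classes red or blue independently at random. For some colouring, at least $m/(4d)$ of the leaves lie in a red class and are adjacent to a blue class. Contract each red core and each blue class. Each of these leaves is now adjacent to a red core, a blue class and one of $\kappa$ vertices of $X$. Lemma~\ref{triples} gives $m/(4d)=O(j+\kappa)$.
\end{proof}

\subsection{A Guarded Cut}

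\begin{lem}\label{cut}
Let $D>0$, and suppose that $G'$ has a representation with lengths $\lambda(v)=|I_v|\le D/1000$. Put $w=\lambda^2$. Then some $F\subseteq E(G')$ separates $\{v:0\in I_v\}$ from $\{v:D\in I_v\}$ in $G'$, and is guarded by
\[
O\bigl(w(V(G'))/D+D|X|\bigr)
\]
vertices.
\end{lem}

We apply Lemma~\ref{local} at many scales. To avoid losing a logarithm, we use a Vitali-type covering argument to charge these applications to disjoint balls.

\begin{proof}
Give each edge $uv$ of $G'$ length $(\lambda(u)+\lambda(v))/2$, and write $B(v,r)$ for closed balls in $G'$. Let $f(v)$ be the midpoint of $I_v$, so $f$ is 1-Lipschitz. Fix a root in each component of $G'$.

\medskip\noindent\emph{Choosing the balls.}
The \emph{scales} are $D/10^2,D/10^3,\dots$. Let $s(v)$ be the least scale $r\ge10\lambda(v)$ such that
\begin{equation}\label{doubling}
r=D/100\quad\text{or}\quad w(B(v,10r))\le100\,w(B(v,r)).
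\end{equation}
The least scale $r\ge10\lambda(v)$ is less than $100\lambda(v)$, so it satisfies $w(B(v,r))\ge r^2/10^4$. Each failure of \eqref{doubling} passes this inequality to the next larger scale. Hence
\begin{equation}\label{mass}
w(B(v,s(v)))\ge s(v)^2/10^4.
\end{equation}

Process the vertices in non-increasing order of $s$. Make $v$ a \emph{center} if $\dist(v,c)>4s(c)-2s(v)$ for every earlier center $c$. Then:
\begin{enumerate}
\item[(i)] the balls $B(c,s(c))$ around the centers are disjoint;
\item[(ii)] each vertex $u$ has a center $c$, processed no later than $u$, with $\dist(u,c)\le4s(c)-2s(u)$;
\item[(iii)] if $v$ is a center, $r=s(v)$ and $\dist(u,v)-\lambda(u)/2\le7r$, then $\lambda(u)\le r/10$.
\end{enumerate}
The first two are immediate. If (iii) fails, then $s(u)>r$, so $s(u)\ge10r$. The center given by (ii) precedes $v$, and the triangle inequality gives $\dist(u,v)>2s(u)-2r>s(u)$. But $7r+\lambda(u)/2<s(u)$, a contradiction.

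\medskip\noindent\emph{The cut for one threshold and one scale.}
Fix $\tau\in[0,D]$ and a scale $r$. Let $C$ be the set of centers $c$ with $s(c)=r$ and $|f(c)-\tau|\le4r$. If $C$ is empty, do nothing. Otherwise $r\ge10$, and we put
\[
g(v)=\dist(v,C),\qquad U=\{v:g(v)\le10r\},\qquad J_v=[g(v)-\lambda(v)/2,\ g(v)+\lambda(v)/2],
\]
ignoring components of $G'$ that miss $C$. Adjacent vertices have intersecting intervals $J_v$.

Let $S_a=\{v:a\in J_v\}$. By (iii), $S_a\subseteq U$ for $a\le7r$. Since $\lambda\le w$, averaging gives $a\in[4r,5r]$ and $a'\in[6r,7r]$ with $|S_a|,|S_{a'}|\le w(U)/r$. Define
\[
P=\{v:\min J_v\le a\},\qquad Q=\{v:\max J_v<a'\}.
\]
By (iii), $C\subseteq P\subseteq Q\subseteq U$. Also $\partial P\subseteq S_a$ and $N_{G'}(Q)\subseteq S_{a'}$. If $u$ immediately precedes $v$ on a shortest path from $C$, then $\max J_u=\min J_v$. Thus every component of $G'[P]$ or $G'[Q]$ meets $C$.

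Apply Lemma~\ref{local}, with parameter $r$, to each component $Q_0$ of $G'[Q]$. The sets $A_i$ are the components of $G'[P]$ inside $Q_0$, and one more set if $Q_0$ avoids the root $o$ of its component of $G'$. This extra set is the component of $G'-Q_0$ containing $o$.

In all these applications $Z_0\subseteq S_a\cup S_{a'}$. The values of $j$ sum to at most $2|C|$. The values of $\kappa$ sum to $O(|C|+|X|)$, as is seen by contracting each $Q_0$ and counting edges. Since $|Q|\le w(U)$, the union of the resulting cuts has a guard of size
\begin{equation}\label{guardsize}
O\bigl(w(U)/r+r|C|+r|X|\bigr).
\end{equation}

\medskip\noindent\emph{Combining the cuts.}
Choose $\tau_1$ uniformly in $[0.2D,0.4D]$ and put $\tau_2=\tau_1+0.4D$. Let $F$ be the union of the cuts for both thresholds and all scales.

The terms $r|X|$ in \eqref{guardsize} sum to $O(D|X|)$. At the largest scale, $w(U)/r\le100\,w(V(G'))/D$. At every other scale, \eqref{doubling} gives $w(U)\le100\sum_{c\in C}w(B(c,r))$. For either threshold, a center $c$ of scale $r$ belongs to $C$ with probability at most $40r/D$. By \eqref{mass}, its expected contribution to the remaining terms is $O(w(B(c,r))/D)$. By (i), some choice of $\tau_1$ gives a guard of the required size.

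It remains to show that $F$ meets every path from $\{v:0\in I_v\}$ to $\{v:D\in I_v\}$. Such a path contains vertices $u_1,u_2$ with $\tau_i\in I_{u_i}$. The center $c$ given by (ii) for $u_i$ satisfies $|f(c)-\tau_i|\le4s(c)$. So $u_i$ belongs to the set $P$ for threshold $\tau_i$ and scale $s(c)$. Let $Q_i$ be the component of the corresponding graph $G'[Q]$ that contains $u_i$. On $Q_i$ we have $|f-\tau_i|\le0.11D$, so $Q_1$ and $Q_2$ are disjoint.

Both sets lie in one component of $G'$, with root $o$. Take a shortest path from $o$ to $Q_1\cup Q_2$. By symmetry, assume that it ends in $Q_2$. Then $Q_2$ lies in the component of $G'-Q_1$ containing $o$. Hence the cut constructed for $Q_1$ separates $u_1$ from $u_2$.
\end{proof}

\subsection{Assembling the Eared Fan}

\begin{proof}[Proof of Theorem~\ref{k3t}]
Let $T=\lceil n^{1/4}\rceil$ and $D=\sqrt n/T$, so $D\le T$ and $D=\Theta(n^{1/4})$. The host is the fan with center $u_*$ and path $u_0,\dots,u_T$, with $T$ ears on each edge.

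Take the representation of $G$ from Lemma~\ref{sweep}, and define
\begin{align*}
X&=\{v:|I_v|>D/1000\},\\
S_i&=\{v\notin X:iD\in I_v\}&&(0\le i\le T),\\
R_i&=\{v\notin X:I_v\subseteq((i-1)D,iD)\}&&(1\le i\le T).
\end{align*}
These sets partition $V(G)$, and there are no edges between different sets $S_i$. Every edge of $G-X$ incident to $R_i$ lies in $G_i=G[S_{i-1}\cup R_i\cup S_i]$.

The intervals of $G_i$ lie in an interval of length $2D$. Hence their squared lengths sum to $O(\sqrt nD)$, and in particular $|R_i|=O(\sqrt nD)$. Let $X_i$ be the set of vertices of $X$ with a neighbour in $G_i$. By Observation~\ref{count},
\[
|X|=O(\sqrt n),\qquad|S_i|=O(\sqrt n),\qquad|X_i|=O(\sqrt n/D).
\]

Apply Lemma~\ref{cut} to $G[V(G_i)\cup X_i]$ and $X_i$, after translating the intervals. We obtain $F_i\subseteq E(G_i)$ that separates $S_{i-1}$ from $S_i$ in $G_i$, and a guard $Z_i\subseteq V(G_i)$ of size $O(\sqrt n)$. Apply Lemma~\ref{cost} to $G[R_i]$ with $\mu=c=1$ and $k=T$. We obtain $Y_i\subseteq R_i$ of size $O(\sqrt n)$ such that each component of $G[R_i]-Y_i$ has $O(\sqrt n)$ vertices.

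Let $F=\bigcup_iF_i$. A minimal path in $G-X$ between two different sets among $S_0,\dots,S_T$ joins $S_{i-1}$ to $S_i$ inside some $G_i$, and so uses an edge of $F$. Thus each component of $G-X-F$ either meets exactly one set $S_i$ or lies inside one set $R_i$. In both cases, give its vertices \emph{level} $i$. All vertices of $G_i$ then have level $i-1$ or $i$.

Let $Z$ be the union of all the sets $S_i$, $Y_i$ and $Z_i$. Assign $X$ to $u_*$, and assign the level-$i$ vertices of $Z$ to $u_i$. These parts have size $O(\sqrt n)$.

Each component $K$ of $G-X-Z$ lies in some $R_i$ and has $O(\sqrt n)$ vertices. If $K$ has no neighbour in $X$, allocate it to the edge $u_{i-1}u_i$. Otherwise no edge of $F$ is incident to $K$, because $Z_i$ guards $F_i$. Then $K$ and its neighbours in $Z$ have a common level $\ell\in\{i-1,i\}$, and we allocate $K$ to the edge $u_*u_\ell$.

The components allocated to any one edge have $O(T\sqrt n)$ vertices in total. Add them one at a time to the currently smallest of the $T$ ear parts on that edge. Every ear part then has size $O(\sqrt n)$.
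\end{proof}

\section{$K_h$-Minor-Free Graphs: Proof of Theorem~\ref{minor}}\label{sec:minor}

In a partition indexed by a tree, placing a separator at depth $j$ forces its neighbours to depth at most $j+1$, their neighbours to depth at most $j+2$, and so on. We therefore first find separators with small neighbourhoods. Assume throughout that $h\ge4$.

\begin{lem}\label{random}
Let $\mu$ be a weighting of a $K_h$-minor-free graph $G$. There are a weighting $\rho$ with $\|\rho\|=O(1)$ and a random set $Z$ with the following properties. Every component of $G-Z$ has $\mu$-weight at most $\mu(V(G))/32$. If $G[A]$ has radius at most $d$, then $\Pr(A\cap Z\ne\emptyset)\le(d+1)\max_{v\in A}\rho(v)$.
\end{lem}

\begin{proof}
Take $p$ from Lemma~\ref{onescale} with $k=64$, and give each edge $uv$ length $p(u)+p(v)$. Apply Theorem~\ref{cover} with $\Delta=1/(2\beta)$, and order the clusters. Choose $\theta\in[0,1)$ uniformly, and label each vertex $v$ by the first cluster $C$ with $\varphi_C(v)>\theta$. Put $v$ in $Z$ if $p(v)>1/2$, or if $v$ has a differently labelled neighbour $v'$ with $p(v')\le p(v)$. Each component of $G-Z$ lies in one cluster, so \eqref{ball} bounds its weight as required.

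Let $u$ be a central vertex of $G[A]$, and put $r=\max_Ap$ and $\delta=2(d+1)r$. Suppose that $r\le1/2$ and that $Z$ meets $A$. Then some vertex within distance $\delta$ of $u$ is labelled differently from $u$. Hence $\theta$ is within $\delta/\Delta$ of one of the at most $q+1$ distinct values $\varphi_C(u)$. This has probability at most $8\beta(q+1)(d+1)r$. That bound exceeds 1 when $r>1/2$, so $\rho=8\beta(q+1)p$ works.
\end{proof}

\begin{lem}\label{split}
Let $\mu$ and $c$ be weightings of an $m$-vertex $K_h$-minor-free graph $G$, and let $b_2,b_3,\ldots>0$. There are vertex sets $Z$ and $X_d,N_d$ for $d\ge2$ such that:
\begin{enumerate}
\item[(a)] every component of $G-Z$ has $\mu$-weight at most $\mu(V(G))/32$;
\item[(b)] $|Z|=O(\sqrt m)$ and $c(Z)=O(\|c\|)$;
\item[(c)] $|N_d|\le b_d$ and $|X_d|=O(d^{2h+4}m/b_d)$;
\item[(d)] every path in $G-X_d$ that starts in $Z$ and has at most $d$ edges lies in $N_d$.
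\end{enumerate}
\end{lem}

\begin{proof}
Take $\rho$ and $Z$ from Lemma~\ref{random}. Then (a) holds, and (b) holds in expectation by Cauchy--Schwarz.

For each $d$, take the sets $R_d(u)$ from Theorem~\ref{wcol}, so each vertex is in at most $\omega=O(d^{h-1})$ of them. For a threshold $\tau_d$ to be chosen, call $u$ \emph{big} if $|R_d(u)|>\tau_d$, and \emph{small} otherwise. Let $X_d$ consist of the big vertices $u$ for which $R_d(u)$ meets $Z$. Let $N_d$ be the union of the sets $R_d(u)$ that meet $Z$ and have $u$ small. Considering the least vertex of a path proves (d).

Put $r(u)=\max_{R_d(u)}\rho$, so $\sum_ur(u)^2=O(\omega)$. There are at most $\omega m/\tau_d$ big vertices, and $\sum_{u\text{ small}}|R_d(u)|^2\le\tau_d\omega m$. By Cauchy--Schwarz,
\[
\E|X_d|=O\bigl(d\omega\sqrt{m/\tau_d}\bigr),\qquad\E|N_d|=O\bigl(d\omega\sqrt{m\tau_d}\bigr).
\]
Apply Markov's inequality with factor 10 to the two quantities in (b), and with factor $10d^2$ to $|X_d|$ and $|N_d|$. The failure probabilities sum to less than 1. So some outcome satisfies (b), as well as $|X_d|\le\gamma_d\sqrt{m/\tau_d}$ and $|N_d|\le\gamma_d\sqrt{m\tau_d}$ for all $d$. Here $\gamma_d=O(d^{h+2})$ does not depend on the thresholds. Choosing $\tau_d$ so that $\gamma_d\sqrt{m\tau_d}=b_d$ gives (c).
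\end{proof}

The recursion below balances boundaries as in the divisions of Frederickson~\cite{fred}. Its pieces shrink doubly exponentially with the depth of the tree, as in \cite{dw}.

\begin{proof}[Proof of Theorem~\ref{minor}]
Let $s_0=0$, $L_j=1+\lfloor s_j/3\rfloor$ and $s_{j+1}=s_j+L_j$. Let $\ell$ be least with $4^{s_\ell}\ge n$, so $\ell=O(\log\log n)$. We recursively split vertex sets called \emph{pieces}, starting with $V(G)$ at \emph{stage} 0 and stopping at stage $s_\ell$. The $L_j$ stages $s_j,\dots,s_{j+1}-1$ form \emph{phase} $j$.

\medskip\noindent\emph{Splitting a piece.}
Splitting $P$ will produce subsets $Z_P$, $X_{P,d}$ for $d\ge1$, and $N_{P,d}$ for $d\ge2$. Let $P$ be a piece in phase $j$, and suppose that its ancestors have been split. With degrees taken in $G$, define
\[
\pi_P=\sup\Bigl\{\pi:\sum_{v\in P}\min\{\deg v,\pi\}^2\le n\Bigr\}\in(0,\infty],\qquad c_P(v)=\min\{\deg v,\pi_P\}\quad(v\in P).
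\]
Thus $\|c_P\|^2\le n$, with equality if $\pi_P$ is finite.

Let $B_P$ be the set of vertices of $P$ with a neighbour in $Z_{P'}\setminus X_{P',1}$ for some proper ancestor $P'$. Let $M_P$ be the set of vertices of $P$ that lie in $N_{P',\,j+1-i}$ for some ancestor $P'$ in a phase $i<j$. Consider the four weightings
\[
\mathbf 1_P,\qquad c_P^2,\qquad\mathbf 1_{B_P},\qquad\mathbf 1_{M_P}.
\]
Normalize each non-zero one to total weight 1, and let $\mu$ be their sum. Apply Lemma~\ref{split} to $G[P]$ with $\mu$, $c_P$ and $b_d=2^{L_{j+d-1}}\sqrt n$. This gives $Z_P$, and $X_{P,d},N_{P,d}$ for $d\ge2$. Put
\[
X_{P,1}=\{v\in Z_P:\deg v\ge\pi_P\}.
\]

Each component of $G[P]-Z_P$ has $\mu$-weight at most $1/8$. Starting with these components, repeatedly merge two sets of combined weight at most $1/4$. At most one of the final sets has weight at most $1/8$, so there are fewer than 64 of them. They are the children of $P$. Each child carries at most a quarter of each of the four weightings. Distinct pieces of one stage are disjoint and non-adjacent.

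\medskip\noindent\emph{The apex part.}
Let $X$ be the union of all the sets $X_{P,d}$. For a child $P'$ of $P$ we have $\sum_{v\in P'}c_P(v)^2\le n/4$, so $\pi_{P'}\ge2\pi_P$. If $\pi_P$ is infinite, then $X_{P,1}$ is empty. Otherwise $|X_{P,1}|=O(\sqrt n/\pi_P)$. Summing over the pieces with $\pi_P$ finite,
\[
\sum_P\frac{\sqrt n}{\pi_P}=\frac1{\sqrt n}\sum_v\sum_{P\ni v}\min\Bigl\{\frac{(\deg v)^2}{\pi_P},\ \pi_P\Bigr\}\le\frac1{\sqrt n}\sum_v4\deg v=O(\sqrt n).
\]
Group the sets $X_{P,d}$ with $d\ge2$ by the value $j=i+d-1$, where $i$ is the phase of $P$. For fixed $j$, only stages below $s_j$ occur, each determines $d\le j+1$, and the pieces of each stage have total size at most $n$. So these sets have total size
\[
O\Bigl(\sqrt n\sum_js_j(j+1)^{2h+4}2^{-L_j}\Bigr)=O(\sqrt n),
\]
since $j\le s_j<3L_j$. Therefore $|X|=O(\sqrt n)$.

\medskip\noindent\emph{The tree.}
Its nodes at depth $j\in\{0,\dots,\ell\}$ are the pieces of stage $s_j$, with the inherited ancestor relation. Let $Z^i$ be the union of the sets $Z_P\setminus X$ over the pieces of phase $i$. For $v\notin X$, put
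\[
\lev(v)=\min\Bigl\{\ell,\ \min_{i<\ell}\bigl(i+\dist_{G-X}(v,Z^i)\bigr)\Bigr\}.
\]
A vertex of level $j$ is in no separator of a phase before $j$, so it lies in a piece of stage $s_j$. Assign it to that node.

Let $uv$ be an edge of $G-X$ with $j=\lev(u)\le\lev(v)$. Then $\lev(v)\le j+1$, and $u$ and $v$ lie in the same piece of stage $s_j$. So we have a partition of $G-X$ indexed by the tree.

\medskip\noindent\emph{The width.}
A piece of stage $s$ has at most $n/4^s$ vertices, so the parts at depth $\ell$ have size at most 1. Consider a node $Q$ at depth $j<\ell$. Each vertex $v$ of its part is joined to $Z^i$ by a path in $G-X$ with $d=j-i$ edges, for some $i\le j$.

If $d=0$, then $v$ lies in $Z_P$ for a piece $P\subseteq Q$ of phase $j$. By Cauchy--Schwarz at each stage, the number of such vertices is
\[
O\Bigl(\sum_{a=0}^{L_j-1}\sqrt{64^a\,n/4^{s_j}}\Bigr)=O(\sqrt n).
\]

If $d\ge1$, then the path starts in $Z_P$ for some piece $P$ of phase $i$. Its other vertices have level greater than $i$, so each lies in a piece of the same stage as $P$. Hence the whole path lies in $P$, and $P$ is an ancestor of $Q$.

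For $d=1$ this gives $v\in B_Q$. For every piece $P'$, the degrees in $Z_{P'}\setminus X_{P',1}$ sum to at most $c_{P'}(Z_{P'})=O(\sqrt n)$. So each child $P''$ of $P'$ has $|B_{P''}|\le|B_{P'}|/4+O(\sqrt n)$. By induction, $|B_Q|=O(\sqrt n)$.

For $d\ge2$ it gives $v\in N_{P,j-i}$. There are at most $s_{j-1}$ such ancestors $P$, and each of these sets has size at most $2^{L_{j-1}}\sqrt n$. Their union, restricted to the current piece, is the set $M$ balanced in each of the $L_{j-1}$ splits of phase $j-1$ leading to $Q$. So $Q$ contains at most $s_{j-1}2^{-L_{j-1}}\sqrt n=O(\sqrt n)$ of its vertices.

Finally, the tree is contained in the tree of depth $\ell$ whose nodes at depth $j<\ell$ have $64^{L_j}$ children. This larger tree depends only on $n$. Add an apex and assign $X$ to it.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

For a graph $G$ with a distinguished vertex $z$ and a set $X\subseteq V(G)$, let $G_X$ be the union of the components of $G-X-z$ that contain a neighbour of $z$.

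\begin{lem}\label{lower}
There is $c>0$ such that, for every $C\ge1$ and all sufficiently large $n$, some $n$-vertex planar graph $G$ with a distinguished vertex $z$ has the following property. If $|X|\le C\sqrt n$, $F$ is a forest, and $G_X$ has an $F$-partition of width at most $C\sqrt n$, then $\pw(F)\ge cC^{-2}\log\log n$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{pw2}]
Take $G$ from Lemma~\ref{lower} with constant $5C$. Suppose that $G$ has an $H$-partition of width at most $C\sqrt n$, and fix a path-decomposition of $H$ of width at most 2. Let $x$ index the part containing $z$. Let $X$ be the union of the at most five parts indexed by the first and last bags containing $x$.

The part of each neighbour of $z$ has its index in a bag containing $x$. Hence every index used by $G_X$ occurs only between the two chosen bags. All bags there contain $x$, so these indices induce a graph of pathwidth at most 1. This graph is a forest, contradicting Lemma~\ref{lower} for large $n$.
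\end{proof}

\begin{proof}[Proof of Theorem~\ref{apex}]
Take the $(n-1)$-vertex graph $G$ from Lemma~\ref{lower} with constant $2C$, and add a vertex adjacent to all of $G$. The result is $K_6$-minor-free. In an $H$-partition, let $x$ index the part containing the new vertex, and let $X$ be the rest of that part. All other non-empty parts are indexed by neighbours of $x$. If $\tw(H)\le2$, these neighbours induce a forest, and Lemma~\ref{lower} applies.
\end{proof}

\subsection{The Construction}

Let $b$ be the least power of two with $b\ge C\sqrt n$. Let $L$ be the largest power of two with $L\le\frac14\log_2\log_2n$. For $0\le j\le L$, put
\[
n_j=L^{4\cdot8^j},\qquad a_j=b\,n_j^{-3/4},\qquad r_j=\frac{128b}{Ln_j}.
\]
Since $n_L=n^{o(1)}$, these are all integer powers of two when $n$ is large. Note that $n_0a_0=bL$, and $n_ja_j=b\,n_{j-1}^2$ for $j\ge1$.

We define \emph{blocks} recursively. Each block of depth $j$ contains an $a_j\times a_j$ grid, its \emph{wide grid}. For $j=L$ this is the entire block. For $j<L$, draw $n_{j+1}/n_j$ blocks of depth $j+1$ side by side below the wide grid. Below these \emph{children}, draw an $r_j\times r_j$ \emph{narrow grid}. Add edges as follows.
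\begin{itemize}
\item List the vertices in the top rows of the children's wide grids from left to right. Divide the list into $a_j$ consecutive groups of equal size. Join the $i$th group to the $i$th vertex of the bottom row of the parent's wide grid.
\item List the vertices in the rightmost columns of the children's wide grids, taking the children from left to right and each column from bottom to top. Divide the list into $r_j$ consecutive groups of equal size. Join the $i$th group to the $i$th vertex of the top row of the narrow grid.
\end{itemize}
Edges of the second kind run down the right side of their child. Inductively, each block is drawn without crossings, with the top row and rightmost column of its wide grid on the outer face.

The \emph{skeleton} consists of $n_0$ blocks of depth 0 drawn side by side. It has $n_j$ blocks of depth $j$. It has $O(b^2/L^2)=o(n)$ vertices and edges. Add a vertex $z$ adjacent to the top rows of the wide grids of depth 0.

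The \emph{terminals} are the bottom-row vertices of the wide grids of depth $L$. The \emph{lane} of a terminal goes up its column, crosses to the parent's wide grid, goes up that column, and continues in this way to a neighbour of $z$.

For $1\le j\le L-1$, choose a uniformly random terminal $u$, and a uniformly random terminal $v$ in the same block of depth $j$. We define two random walks from $u$ to $v$, choosing all rows uniformly and independently.
\begin{itemize}
\item The \emph{long $j$-route} follows the lane of $u$ to a random row of the wide grid of depth $j$. It follows this row to the lane of $v$, and descends to $v$.
\item For the \emph{short $j$-route}, start at each of $u$ and $v$ and follow its lane to a random row of its wide grid of depth $j+1$. Follow that row to the right, and cross to the narrow grid of depth $j$. Descend the two columns reached, and join them along a random row.
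\end{itemize}
The short $j$-route has at most $3r_j+O(a_{j+1})\le4r_j$ edges.

Put $\kappa=n/(1000b)$. On each skeleton edge $e$, add
\[
m_e=\Bigl\lceil\kappa\sum_{j=1}^{L-1}n_j\Pr(\text{the short $j$-route uses }e)\Bigr\rceil
\]
ears. This preserves planarity, and adds at most $512\kappa b+o(n)$ vertices. The graph now has fewer than $n$ vertices. Add isolated vertices to obtain an $n$-vertex graph $G$.

\subsection{Proof of Lemma~\ref{lower}}

Suppose that $|X|\le b$ and that $G_X$ has an $F$-partition of width at most $b$. Let $p=\pw(F)$. We may assume that $p+1\le L/8$.

\medskip\noindent\emph{Weighting the forest.}
Every tree has a path whose removal lowers its pathwidth or leaves nothing: in an optimal path-decomposition, join a vertex of the first non-empty bag to one of the last. Choose such a \emph{main path} in each component of $F$, delete these paths, and recurse on the remaining components. Each node belongs to at most $p+1$ of the subtrees that arise, and lies on exactly one main path.

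Suppose that $x$ lies on the main path $P$ of a subtree $T$. Let $B(x)$ consist of $x$ and the components of $T-V(P)$ adjacent to $x$. Let $\mu(x)$ be the fraction of all terminals that lie in parts indexed by $B(x)$. For fixed $T$ the sets $B(x)$ partition $T$, so $\sum_x\mu(x)\le p+1$.

Give each edge $xy$ of a main path length $\mu(x)+\mu(y)$, and give all other edges of $F$ length 0. The total length is at most $2(p+1)$. For terminals $u,v$ in $G_X$, let $\delta(u,v)$ be the resulting distance between the indices of their parts.

\medskip\noindent\emph{An upper bound.}
Let $xy\in E(F)$. If a skeleton edge joins the parts indexed by $x$ and $y$, then each of its ears lies in one of these parts or in $X$, because $F$ has no triangle. So the numbers $m_e$ of these skeleton edges sum to at most $3b$.

Let $\mathcal S_j$ be the event that the short $j$-route lies in $G_X$. On this event, the route crosses every edge of $F$ between the indices of its ends. Multiplying the preceding bound by the length of $xy$ and summing gives
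\begin{equation}\label{congestion}
\kappa\sum_{j=1}^{L-1}n_j\,\E\bigl[\delta(u,v);\,\mathcal S_j\bigr]\le6b(p+1).
\end{equation}

\medskip\noindent\emph{A lower bound.}
Put $\eta_j=1/(8n_j)$, and call a node $x$ \emph{$j$-big} if $\mu(x)>\eta_{j-1}$. For a terminal $u$ in $G_X$, its \emph{chain} consists of the nodes $x$ for which $B(x)$ contains the index of the part of $u$, ordered by decreasing $B(x)$. The chain has at most $p+1$ nodes, and ends at that index. A terminal outside $G_X$ has an empty chain.

Let $\mathcal G_j$ be the event that:
\begin{enumerate}
\item[(1)] both $j$-routes and the whole lane of $u$ avoid $X$;
\item[(2)] the long $j$-route avoids the parts of the $j$-big nodes;
\item[(3)] no node $x$ in the chain of $u$ has $\eta_j<\mu(x)\le\eta_{j-1}$.
\end{enumerate}
By (1), both routes lie in $G_X$, so $\mathcal G_j\subseteq\mathcal S_j$.

Each row or column used above is uniform among all rows or columns in grids of its type and depth. The walks in (1) use two lanes and three rows of wide grids. So they contain a given vertex of a wide grid with probability at most $5/(bL)$. A vertex in a narrow grid of depth $j$ can occur only on the short $j$-route, and does so with probability at most $3/(n_jr_j)=3L/(128b)$. Summed over $j$, the failure probabilities of (1) are therefore at most $5+3L/128$.

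There are at most $8(p+1)n_{j-1}\le Ln_{j-1}$ nodes that are $j$-big. The long $j$-route contains any given vertex with probability at most $3/(n_ja_j)$. So (2) fails with probability at most $3L/n_{j-1}\le3/L^3$. For each fixed $u$, condition (3) fails for at most $p+1\le L/8$ values of $j$. For large $L$ we conclude that
\begin{equation}\label{bad}
\sum_{j=1}^{L-1}\bigl(1-\Pr(\mathcal G_j)\bigr)\le L/4.
\end{equation}

Suppose that $\mathcal G_j$ holds. By (2), the last node of the chain of $u$ is not $j$-big. Let $x$ be the first node of the chain that is not $j$-big, and let $T$ be the subtree whose main path contains $x$. Both depend only on $u$ and $j$, and $\mu(x)\le\eta_j$ by (3). Every neighbour of $T$ in $F$ is an earlier node of the chain, and so is $j$-big. By (2), the long route stays in the parts indexed by $T$. In particular, $v$ lies in one of these parts.

On either side of $x$, the nodes of the main path within distance $\eta_j$ of $x$ have total $\mu$-value at most $\eta_j$. So the terminals $v'$ in parts indexed by $T$ with $\delta(u,v')\le\eta_j$ form a fraction at most $3\eta_j$ of all terminals. Given $u$, the terminal $v$ is uniform in a block containing a fraction $1/n_j$ of all terminals. Hence
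\[
\Pr\bigl(\mathcal G_j\text{ and }\delta(u,v)\le\eta_j\bigr)\le3/8.
\]
Together with \eqref{bad}, this gives
\[
\sum_{j=1}^{L-1}n_j\,\E\bigl[\delta(u,v);\,\mathcal S_j\bigr]\ge\frac18\Bigl(\frac58(L-1)-\frac L4\Bigr)\ge\frac L{32}.
\]
By \eqref{congestion}, $p+1\ge\kappa L/(192b)=\Omega(C^{-2}\log\log n)$, with an absolute implicit constant. This proves the lemma.\qed

\appendix
\section{Proof of Lemma~\ref{cost}}

We first take $k=2$, following \cite{ast}. By continuity, we may assume that $c$ is positive. Put $r=\sqrt h\,\|c\|$, and call a set \emph{heavy} if its $\mu$-weight exceeds $\mu(V(G))/2$. If no component of $G$ is heavy, take $S=\emptyset$.

Otherwise choose pairwise disjoint and pairwise adjacent connected sets $B,C_1,\dots,C_m$, with $m\ge0$, such that
\[
B\text{ is heavy},\qquad N(B)\subseteq C_1\cup\dots\cup C_m,\qquad c(N(B)\cap C_i)\le r\ \text{ for all }i.
\]
Subject to this, choose $B$ minimal. Then $m\le h-2$. Put $A_i=N(C_i)\cap B$. We claim that there is a non-empty $Z\subseteq B$ with $c(Z)\le r$ such that either
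\begin{enumerate}
\item[(a)] $Z$ is connected and meets every $A_i$, or
\item[(b)] no component of $G[B]-Z$ meets every $A_i$.
\end{enumerate}

Take copies $G_0,\dots,G_m$ of $G[B]$. For each $a\in A_i$, join the copies of $a$ in $G_{i-1}$ and $G_i$. Let $d(x)$ be the least total cost of the vertices on a path from $G_0$ to $x$. If $d(x)\le r$ for some $x$ in $G_m$, then projecting such a path to $B$ gives (a).

Otherwise choose $\theta\in[0,r)$ uniformly. The set $\{x:d(x)-c(x)\le\theta<d(x)\}$ meets every path from $G_0$ to $G_m$, since it contains the first vertex of the path with $d(x)>\theta$. Its expected cost is at most $(m+1)\|c\|^2/r\le r$. For a suitable $\theta$, its projection gives (b). This proves the claim.

Let $S=N(B)\cup Z$, so $c(S)\le hr$. Suppose that $G-S$ has a heavy component $B'$. Then $B'$ is a component of $G[B]-Z$.

In case (a), replace $B$ by $B'$, add $Z$ as a new set $C_{m+1}$, and discard those $C_i$ not adjacent to $B'$. This contradicts the minimality of $B$.

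In case (b), say that $B'$ misses $A_1$. Let $C_1'$ be the component of $G[C_1\cup(B\setminus B')]$ containing $C_1$, and let $B''=B\setminus C_1'$. Since $A_1\subseteq C_1'$, the set $B''$ is a proper subset of $B$. It consists of $B'$ and some components of $G[B\setminus B']$, so it is connected and heavy. A vertex of $C_1'$ with a neighbour in $B''$ has that neighbour in $B'$. It is therefore outside $C_1$, and belongs to $Z$. Replace $B,C_1$ by $B'',C_1'$, and discard the sets not adjacent to $B''$. This again contradicts minimality. So the case $k=2$ holds with $c(S)\le h^{3/2}\|c\|$.

For general $k$, proceed in rounds $i=1,\dots,\lceil\log_2k\rceil$. In round $i$, apply the case $k=2$ to each current component of $\mu$-weight more than $2^{-i}\mu(V(G))$. There are at most $2^i$ such components, so by Cauchy--Schwarz the round costs at most $h^{3/2}2^{i/2}\|c\|$. These costs sum to $O(\sqrt k\,\|c\|)$.\qed

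\end{document}
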